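\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\mub}{{\mu_\bullet}}

\title[Convolution fibers and two root lengths]
{Equidimensionality of convolution fibers for groups with two root lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haines proved that the fibers of a convolution morphism for the affine
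Grassmannian meet the open stratum in varieties of pure maximal dimension when
all the coweights are sums of minuscules. Without that hypothesis this fails
already for ${\rm SO}_5$. We show that in types $B$ and $C$, in characteristic
different from $2$, it holds for arbitrary coweights as soon as a single one of
them is orthogonal to no long root, and that no weaker condition on a single
coweight suffices. In general the loss of dimension is bounded independently of
the coweights and of their number. For symplectic groups we find the optimal
bound, and show that there is no loss when the coweights have even total size.
We deduce the equivalence of the non-vanishing of Hecke and representation ring
structure constants whenever there is no loss.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of
characteristic different from $2$, and let $\widehat G$ be its Langlands dual.
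Put $F=k(\!(t)\!)$, $\cO=k[\![t]\!]$ and $K=G(\cO)$. The $K$-orbits on the affine
Grassmannian $\cQ=G(F)/K$ are the varieties $\cQ_\lambda=Ke_\lambda$, for
$\lambda$ a dominant coweight. A tuple $\mub=(\mu_1,\dots,\mu_r)$ of dominant
coweights, with sum $|\mub|$, determines a convolution morphism
$$
m_{\mub}:\overline\cQ_{\mu_1}\widetilde\times\cdots\widetilde\times
\overline\cQ_{\mu_r}\longrightarrow\overline\cQ_{|\mub|}.
$$
The open stratum $\cQ_{\mub}$ of its source consists of the chains
$L_0=e_0,L_1,\dots,L_r$ in $\cQ$ with relative positions
$\inv(L_{i-1},L_i)=\mu_i$, and $m_{\mub}$ sends a chain to $L_r$. This article is
about the varieties
$$
\cF^\lambda_{\mub}=m_{\mub}^{-1}(e_\lambda)\cap\cQ_{\mub}.
$$
Let $\rho$ be the half-sum of the positive roots. Since $m_{\mub}$ is semi-small
\cite{MV}, each irreducible component $Z$ of $\cF^\lambda_{\mub}$ has a
non-negative \emph{defect}
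$$
\langle\rho,|\mub|-\lambda\rangle-\dim Z .
$$
The components of defect $0$ count the multiplicity of $V_\lambda$ in the
$\widehat G$-module $V_{\mu_1}\otimes\cdots\otimes V_{\mu_r}$.

Haines \cite[Theorems 1.1 and 1.3]{H06} proved that all components have defect
$0$ if every $\mu_i$ is a sum of minuscule coweights. In types $B_n$ and $C_n$
this confines every $\mu_i$ to a single ray of the Weyl chamber. Some hypothesis
is needed, since Kapovich, Leeb and Millson found a fiber of defect $1$ for
${\rm SO}_5$; see \cite{KLM} and \cite[Remark 4.3]{H06}. We shall see that in
types $B$ and $C$ every component of positive defect is caused by a copy of their
example, and that one suitably regular coweight removes all such components.

Call a coweight \emph{long-regular} if it is orthogonal to no long root of any
simple factor having two root lengths. In the usual coordinates, a dominant
coweight $(a_1,\dots,a_n)$ is long-regular in type $C_n$ when $a_n>0$, and in type
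$B_n$ when $a_1>\cdots>a_n$. Say that a dominant coweight $\mu$ has \emph{height
at most two} if $\langle\alpha,\mu\rangle\le2$ for all roots $\alpha$. Sums of
such coweights are understood in the adjoint group. For a classical group,
\emph{every} dominant coweight is such a sum.

\begin{theorem}[Equidimensionality over long-regular coweights]\label{thmA}
Suppose that $G$ has no factor of type $G_2$, that $\mu_2,\dots,\mu_r$ are sums of
dominant coweights of height at most two, and that $\lambda$ is long-regular.
Then every irreducible component of $\cF^\lambda_{\mub}$ has dimension
$\langle\rho,|\mub|-\lambda\rangle$.
\end{theorem}

The hypothesis on $\lambda$ is empty on simply laced factors. Our concern is with
the other ones, and for the two infinite families the hypothesis is exactly the
right one.

\begin{theorem}[Types $B$ and $C$]\label{thmB}
Let $G$ be adjoint of type $B_n$ or $C_n$, with $n\ge2$.
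\begin{enumerate}
\item If at least one of $\mu_1,\dots,\mu_r,\lambda$ is long-regular, then every
component of $\cF^\lambda_{\mub}$ has defect $0$.
\item If $\lambda$ is not long-regular, there is a tuple $\mub$ for which
$\cF^\lambda_{\mub}$ is non-empty and has no component of defect $0$.
\item The defects of all components of all the varieties $\cF^\lambda_{\mub}$ are
bounded by a constant depending only on $n$.
\end{enumerate}
\end{theorem}

In type $C_n$ the non-zero minuscule coweight is long-regular. So there it is
enough that \emph{one} $\mu_i$ be a non-zero sum of minuscules, where \cite{H06}
requires all of them to be sums of minuscules. For this type we can be more
precise. A dominant coweight is a vector $a_1\ge\cdots\ge a_n\ge0$ whose
coordinates are all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. Let $z(\nu)$ be
the number of zero coordinates of a vector $\nu$.

\begin{theorem}[Defects for symplectic groups]\label{thmC}
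Let $G$ be adjoint of type $C_n$, with $n\ge2$, and suppose that
$\cF^\lambda_{\mub}$ has a component of defect $d>0$. Then:
\begin{enumerate}
\item $d\le\min\{n-1,\,z(\lambda),\,z(\mu_1),\dots,z(\mu_r)\}$. In particular all
these coweights have integer coordinates.
\item The sum of all the coordinates of $\mu_1,\dots,\mu_r,\lambda$ is odd.
\end{enumerate}
For every $\lambda$, the defect $\min\{n-1,z(\lambda)\}$ occurs for some $\mub$.
\end{theorem}

As in \cite{H06}, let ${\rm Rep}(\mub,\lambda)$ mean that $V_\lambda$ occurs in
$V_{\mu_1}\otimes\cdots\otimes V_{\mu_r}$, and let ${\rm Hecke}(\mub,\lambda)$ mean
that the corresponding structure constant of the spherical Hecke algebra of the
split group over $\mathbb F_q(\!(t)\!)$ is non-zero. Here $q$ may be even.

\begin{cor}[Non-vanishing of structure constants]\label{corD}
Let $G$ be adjoint of type $B_n$ or $C_n$, with $n\ge 2$. The equivalence
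$$
{\rm Rep}(\mub,\lambda)\Longleftrightarrow{\rm Hecke}(\mub,\lambda)
$$
holds if one of $\mu_1,\dots,\mu_r,\lambda$ is long-regular. In type $C_n$ it also
holds if all coordinates are integers and their sum is even. For fixed $\lambda$,
it holds for all $\mub$ if and only if $\lambda$ is long-regular.
\end{cor}

Several earlier results are close to these. For $r=2$, Kapovich and Millson
\cite{KM08} proved the equivalence in Corollary \ref{corD} when one of the three
coweights is a sum of minuscules, and in \cite{KM06} they determined when
${\rm Rep}$ holds in rank two. Fox and Imai \cite{FI} carried Haines's theorem
over to mixed characteristic, with the same hypothesis. Haines \cite{H25} paved
all convolution fibers by products of affine lines and punctured affine lines,
which does not say which cells are dense in a component. In type $D$, the proof of
saturation in \cite{OAI} turns paths folded at the midpoints of fundamental
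segments into tensor invariants.

We regard a point of $\cF^\lambda_{\mub}$ as a polygon in the Bruhat--Tits
building. We stratify the polygons by the positions of their vertices and of the
midpoints of their sides. This is a case of the decomposition by one-skeleton
galleries of Gaussent and Littelmann \cite{GL}. The problem is then to show that a
stratum of too small dimension is not dense in a component. We do this by bending
the polygon at a midpoint, using one Chevalley commutator relation. When the
relation is of type $A_2$, the bent polygon closes up. When it is of type $B_2$,
there is an error of second order in a long root direction, and a long-regular
side absorbs it.

The method does not reach type $G_2$, nor sides of height three or more in the
other exceptional groups, and we do not obtain the optimal constant in Theorem
\ref{thmB}(3) for type $B_n$; see Question \ref{question}.

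\section{Preliminaries and notation}

\subsection{General notation}

We always assume that $|\mub|-\lambda$ lies in the coroot lattice. Passing to the
adjoint group then changes neither $\cQ_{\mub}$ nor its subset
$\cF^\lambda_{\mub}$, and for a product of groups these varieties are products. So
\emph{from now on $G$ is adjoint, simple, and not of type $G_2$}. All varieties are
reduced.

Fix a maximal torus $T$, opposite Borel subgroups $B,B^-$ containing it, and root
homomorphisms $u_\alpha$. Let $W$ be the Weyl group and $\mu^*=-w_0\mu$. We often
write $\alpha(\nu)$ for $\langle\alpha,\nu\rangle$. Let $K^1$ be the kernel of the
reduction map $K\to G(k)$, $h\mapsto\bar h$, and let $I$ be the inverse image of
$B^-$. If $\lambda$ is dominant then $B^-$ fixes $e_\lambda$, so
$Ie_\lambda=K^1e_\lambda$.

We use the following standard facts about the building of $G(F)$; see \cite{BT}.
The points of $\cQ$ are its special vertices. The apartment of $T$ is
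$\cA=X_*(T)\otimes\mathbb R$, and we identify $e_\nu=t^\nu e_0$ with $\nu\in\cA$.
The relative position $\inv$ extends to arbitrary points of the building, with
values in the dominant chamber, and satisfies the triangle inequality for the
dominance order. Every alcove can be moved into $\cA$ by $I$, and every $I$-orbit
of points meets $\cA$ exactly once. The group
$$
U_{\alpha,m}=\{u_\alpha(ct^m):c\in k\}
$$
fixes a point $\kappa\in\cA$ if and only if $\alpha(\kappa)\le m$. The groups
$U_{\alpha,m}$ which fix $\kappa$ generate, with $T(\cO)$, the parahoric subgroup
$P_\kappa$. The roots of its reductive quotient are those with
$\alpha(\kappa)\in\mathbb Z$, and its pro-unipotent radical fixes every closed
alcove containing $\kappa$. The stabilizer of $\kappa$ in $K$ is
$K\cap P_\kappa$. The orbit $K\kappa$ is a smooth subvariety of the partial affine
flag variety $G(F)/P_\kappa$, with tangent space
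\begin{equation}\label{tangent}
T_\kappa(K\kappa)=\bigoplus_{0\le m<\alpha(\kappa)}{\rm Lie}\,U_{\alpha,m}.
\end{equation}

\subsection{Varieties of polygons}

Put $X^\lambda_{\mub}=m_{\mub}^{-1}(\cQ_\lambda)\cap\cQ_{\mub}$. Its points are the
closed polygons based at $e_0$ with sides $\mu_1,\dots,\mu_r,\lambda^*$. The defect
of a component $Z$ of $X^\lambda_{\mub}$ is defined as
$\langle\rho,|\mub|+\lambda\rangle-\dim Z$.

\begin{lemma}\label{polygons}
\begin{enumerate}
\item The same integers occur as defects of components of $X^\lambda_{\mub}$ and
of $\cF^\lambda_{\mub}$.
\item These integers do not change when $(\mu_1,\dots,\mu_r;\lambda)$ is replaced
by $(\mu_2,\dots,\mu_r,\lambda^*;\mu_1^*)$.
\item If $\mu_i=\mu'+\mu''$ with $\mu',\mu''$ dominant, then $X^\lambda_{\mub}$ is
open in the variety obtained by replacing $\mu_i$ with the two terms
$\mu',\mu''$.
\end{enumerate}
\end{lemma}

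\begin{proof}
The orbit maps $K\to\cQ_\nu$ have Zariski-local sections
\cite[proof of Lemma 2.1]{H06}. Hence $L_r:X^\lambda_{\mub}\to\cQ_\lambda$ is
locally trivial with fiber $\cF^\lambda_{\mub}$. As
$\dim\cQ_\lambda=\langle2\rho,\lambda\rangle$, this gives (1). Likewise
$L_1:X^\lambda_{\mub}\to\cQ_{\mu_1}$ is locally trivial, and its fiber is a
$G(F)$-translate of $\cF^{\mu_1^*}_{\mu_2,\dots,\mu_r,\lambda^*}$. This gives (2).
Part (3) holds because $m_{(\mu',\mu'')}$ is an isomorphism over the open orbit
$\cQ_{\mu'+\mu''}$.
\end{proof}

\subsection{Long root curves}

The next lemma is the reason why a long-regular side can absorb an error.

\begin{lemma}\label{lines}
Let $n(s)$ be a $G(k)$-conjugate of $u_\alpha(st^{-1})$, where $\alpha$ is a long
root.
\begin{enumerate}
\item For each $h\in K^1$ there is $a\in k$ such that
$h\,n(s)e_0=n\bigl(s/(1+as)\bigr)e_0$ for $s$ near $0$.
\item If all the $n(s)$ fix $L\in\cQ$, and $L'\in K^1L$, then
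$\inv(n(s)e_0,L')=\inv(e_0,L')$ for $s$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may take $n(s)=u_\alpha(st^{-1})$. It suffices to treat
$h\in T(\cO)\cap K^1$ and $h=u_\beta(tf)$ with $f\in\cO$. Since $\alpha$ is long, a
root $i\alpha+j\beta$ with $i,j>0$ and $\beta\ne-\alpha$ has $i=1$. So
$n(s)^{-1}h\,n(s)\in K$ in all cases except $\beta=-\alpha$. That case follows from
$$
\begin{pmatrix}1&0\\tf&1\end{pmatrix}
\begin{pmatrix}1&s/t\\0&1\end{pmatrix}=
\begin{pmatrix}1&\frac{s}{t(1+sf)}\\0&1\end{pmatrix}
\begin{pmatrix}(1+sf)^{-1}&0\\tf&1+sf\end{pmatrix}.
$$
For (2), write $L'=h^{-1}L$ and $h\,n(s)e_0=n(s')e_0$. Then
$\inv(n(s)e_0,L')=\inv(n(s')e_0,L)=\inv(e_0,L)=\inv(e_0,L')$.
\end{proof}

\section{Equidimensionality over long-regular coweights}

In the first three subsections $\mu$ is a dominant coweight of height at most
two. A \emph{triangle} is a pair $y,y'\in\cQ$ with $\inv(y,y')=\mu$, the third
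vertex being $e_0$. We write $x$ for the midpoint of $[y,y']$. Since
$K\cap t^\mu Kt^{-\mu}\subset P_{\mu/2}$, the midpoint is given by a morphism to a
partial affine flag variety. By the height condition, each of $[y,x]$ and $[x,y']$
lies in a closed alcove.

\subsection{A dimension formula}

For $\kappa\in\frac12X_*(T)$, call a root $\alpha$ \emph{even} if
$\alpha(\kappa)\in\mathbb Z$ and \emph{odd} otherwise. Let $\rho_\kappa$ be the
half-sum of the odd roots which are positive on $\kappa$. It is fixed by the
stabilizer $W_\kappa$ of $\kappa$ in $W$.

The \emph{type} of a triangle is
$(\nu,\kappa,\nu')=(\inv(e_0,y),\inv(e_0,x),\inv(e_0,y'))$, and its \emph{defect}
is
$$
d=\langle\rho_\kappa,\nu+\nu'-2\kappa\rangle .
$$

\begin{lemma}\label{dimension}
The variety $\cT$ of triangles of type $(\nu,\kappa,\nu')$ is empty or irreducible
of dimension $\langle\rho,\nu+\nu'+\mu\rangle-d$.
\end{lemma}

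\begin{proof}
Let $N_i$ be the number of roots with $\alpha(\mu)=i$, so that
$\langle\rho,\mu\rangle=\frac12N_1+N_2$. Suppose $\cT\neq\emptyset$. There are $N_1$
positive odd roots. The midpoint maps $\cT$ equivariantly onto $K\kappa$, which by
\eqref{tangent} has dimension $\langle2\rho,\kappa\rangle+\frac12N_1$.

Consider a triangle with $x=\kappa$, and put $R=K\cap P_\kappa$. An element of $I$
which moves an alcove containing $[y,x]$ into $\cA$ fixes $\kappa$. So $y\in Rp$
for some $p\in X_*(T)$ with $|\alpha(p-\kappa)|\le1$ for all $\alpha$. If
$\alpha(\kappa)>0$, the integer $\alpha(p)$ exceeds $-1$ and so is non-negative.
Hence
\begin{equation}\label{sorting}
p\in W_\kappa\nu ,
\end{equation}
and $y\in R\nu$. In the same way $y'\in R\nu'$. On $R\nu\times R\nu'$ we have
$\inv(y,y')\preceq\mu$. Equality is an open condition, and it forces $\kappa$ to be
the midpoint. So the fiber of $\cT$ over $\kappa$ is open in $R\nu\times R\nu'$.

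The groups $U_{\alpha,m}\subset R$ which move $\nu$ are those with $\alpha$
positive and even, $m=\alpha(\kappa)$, and $\alpha(\nu-\kappa)=1$. Exactly $N_2$
positive even roots take a value $\pm1$ on $\nu-\kappa$, and the others vanish on
it. Therefore
$$
\dim R\nu=\tfrac12N_2+\langle\rho-\rho_\kappa,\nu-\kappa\rangle ,
$$
and similarly for $\nu'$. Adding the three dimensions gives the result.
\end{proof}

\subsection{A normal form}

Now let $\kappa\in\frac12X_*(T)$ be arbitrary, not necessarily dominant. For an
even root $\beta$ and for any root $\alpha$, put
$$
\bar u_\beta(s)=u_\beta\bigl(st^{\beta(\kappa)}\bigr),\qquad
\xi_\alpha(s)=u_\alpha\bigl(st^{\lceil\alpha(\kappa)\rceil-1}\bigr).
$$
The next lemma is a form of the description of Borel orbits on abelian unipotent
radicals by orthogonal sets of roots; compare \cite{RRS,GM}.

\begin{lemma}\label{normal}
Every triangle can be moved by $I$ to one of the form
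\begin{equation}\label{nf}
x=\kappa\in\cA,\qquad y=\kappa-\tfrac12\eta,\qquad
y'=u\cdot\bigl(\kappa+\tfrac12\eta'\bigr).
\end{equation}
Here $\eta\in W\mu$, and for some set $S$ of pairwise orthogonal roots with
$\beta(\eta)=-2$ and $\beta(\kappa)\ge0$ we have
$$
\eta'=\eta+2\sum_{\beta\in S}\beta^\vee,\qquad
u=\prod_{\beta\in S}\bar u_\beta(a_\beta)\in K\cap P_\kappa,\qquad
a_\beta\in k^\times .
$$
Conversely, such data with $\kappa-\frac12\eta\in X_*(T)$ define a triangle.
\end{lemma}

\begin{proof}
Move an alcove containing $[y,x]$ into $\cA$. Then $x=\kappa$ and
$y=\kappa-\frac12\eta$ with $\eta\in W\mu$. Let $\Gamma=\{\beta:\beta(\eta)=2\}$.
No sum of two elements of $\Gamma$ is a root, so their inner products are
non-negative and the $\bar u_\beta$, $\beta\in\Gamma$, commute. The stabilizer of
$y$ and $x$ acts transitively on the possible $y'$, through the parabolic subgroup
of the reductive quotient of $P_\kappa$ with roots $\alpha(\eta)\ge0$. So the
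possible $y'$ are the points $v\cdot(\kappa+\frac12\eta)$ with
$v=\prod_{\beta\in\Gamma}\bar u_\beta(c_\beta)$.

Order the roots by their values at $\kappa-\zeta$, where $\zeta$ is small, generic
and dominant. For even $\beta$, the group $\bar u_\beta(k)$ lies in $I$ exactly
when this value is positive. Suppose the support of $v$ is not orthogonal. Let
$\beta'$ be its smallest element which is not orthogonal to some smaller element,
and let $\beta$ be the smallest of those. Then $\theta=\beta'-\beta$ is an even root
with $\theta(\eta)=0$. The elements $\bar u_\theta(c)$ lie in $I$ and fix $x$, $y$
and $\kappa+\frac12\eta$.

An element $\beta''<\beta$ of the support is orthogonal to $\beta$ and $\beta'$.
If $\beta''+\theta$ were a root, both $\beta''\pm\theta$ would lie in $\Gamma$. This
would force $\theta$ to be orthogonal to $\beta$ and $\beta'$, which is absurd. So
conjugation by $\bar u_\theta(c)$ leaves the coordinates of $v$ below $\beta'$
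unchanged, and it adds $\pm cc_\beta$ or $\pm2cc_\beta$ to $c_{\beta'}$. We can
thus remove $\beta'$ from the support. After finitely many steps the support is
orthogonal.

Next remove the factors of $v$ which lie in $I$; they fix $x$ and $y$. Write the
remaining support as $-S$. The rank one subgroups attached to the elements of $S$
commute with each other. The Bruhat decomposition in each of them rewrites
$v\cdot(\kappa+\frac12\eta)$ as in \eqref{nf}. This last step is reversible, which
gives the converse.
\end{proof}

\begin{definition}
A \emph{splitting} of the triangle \eqref{nf} is an unordered pair
$\{\gamma,\delta\}$ of odd roots, both positive on $\kappa$, with
$\gamma+\delta\in S$. It is \emph{obstructed} if $\gamma-\delta$ is a root which
vanishes on $\kappa$.
\end{definition}

If $\gamma-\delta$ is a root, then $\gamma$ and $\delta$ are orthogonal short roots
and $\gamma\pm\delta$ are long. The example of Kapovich, Leeb and Millson is the
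smallest triangle with an obstructed splitting.

\begin{lemma}\label{count}
The defect of the triangle \eqref{nf} is its number of splittings. If
$\{\gamma,\delta\}$ is a splitting with sum $\beta$, then $\delta(\eta)=-1$,
$\delta(\eta')=1$, and $\beta'-\delta$ is not a root for any
$\beta'\in S\setminus\{\beta\}$.
\end{lemma}

\begin{proof}
By \eqref{sorting} and the $W_\kappa$-invariance of $\rho_\kappa$, the defect is
$$
\tfrac12\langle\rho_\kappa,\eta'-\eta\rangle
=\sum_{\beta\in S}\langle\rho_\kappa,\beta^\vee\rangle .
$$
The odd roots are those with $\gamma(\eta)=\pm1$. For $\beta\in S$ and odd
$\gamma$, the number $(s_\beta\gamma)(\eta)=\gamma(\eta)+2\gamma(\beta^\vee)$ is
again $\pm1$. So $\gamma(\beta^\vee)$ is $0$ or $-\gamma(\eta)$. Among the odd roots
positive on $\kappa$, the map $\gamma\mapsto\gamma+\beta$ injects those with
$\gamma(\beta^\vee)=-1$ into those with $\gamma(\beta^\vee)=1$. It misses exactly
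the members of the splittings with sum $\beta$. This proves the first assertion.

For a splitting we have $\gamma(\beta^\vee)=\delta(\beta^\vee)=1$, so
$\delta(\eta)=-1$. As $\eta'=(\prod_{S}s_{\beta'})\eta$, we get
$$
1\ge\delta(\eta')=-1+2\sum_{\beta'\in S}\delta(\beta'^\vee),
$$
and all terms of the sum are non-negative. Hence $\delta(\eta')=1$, and $\delta$ is
orthogonal to each $\beta'\ne\beta$. If $\beta'-\delta$ were a root, its reflection
$-\beta'-\delta$ would be a root with value $3$ on $\eta$.
\end{proof}

\subsection{Bending a triangle}

Call a family of triangles, parametrized by a smooth pointed curve,
\emph{transverse} if the tangent vector to its curve of midpoints at the base point
is not tangent to the $K$-orbit of the midpoint.

\begin{prop}\label{bending}
Let $\{\gamma,\delta\}$ be a splitting of the triangle \eqref{nf}, taken in either
order, and put $\alpha=\gamma-\delta$. There are $c_1,c_2\in k^\times$ such that,
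for
$$
g(s)=\xi_\gamma(c_1s)\,\xi_\alpha(c_2s^2),
$$
the pairs $(y,g(s)y')$ form a transverse family of triangles at $s=0$. The second
factor is omitted if $\alpha$ is not a root. The two factors commute, and the
first lies in $K$.
\end{prop}

\begin{proof}
Let $\beta=\gamma+\delta$. By Lemma \ref{count}, the element $\xi_{-\delta}(s)$
fixes both $y$ and $\kappa+\frac12\eta'$, and it commutes with $\bar u_{\beta'}$
for $\beta'\in S\setminus\{\beta\}$. The only roots $i\beta-j\delta$ with $i,j>0$
are $\gamma$ and possibly $\alpha$. So Chevalley's commutator formula gives
\begin{equation}\label{commutator}
u\,\xi_{-\delta}(s)\,u^{-1}
=\xi_{-\delta}(s)\,\xi_\gamma(c_1s)\,\xi_\alpha(c_2s^2),
\qquad c_1,c_2\in\{\pm a_\beta\}.
\end{equation}
The left side fixes $y'$. Hence $g(s)y'=\xi_{-\delta}(-s)y'$, and $(y,g(s)y')$ is
the translate of $(y,y')$ by $\xi_{-\delta}(-s)$. It is therefore a triangle, with
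midpoint $\xi_{-\delta}(-s)\kappa$. The tangent vector of this curve spans
${\rm Lie}\,U_{-\delta,m}$ with $m=-\delta(\kappa)-\frac12<0$, so the family is
transverse by \eqref{tangent}. Finally, $\gamma+\alpha$ is not a root, and
$\xi_\gamma(s)\in K$ because $\gamma(\kappa)\ge\frac12$.
\end{proof}

\subsection{Proof of the main theorem}\label{mainproof}

By Lemma \ref{polygons} we may work with $X=X^\lambda_{\mub}$ and assume that
$\mu_2,\dots,\mu_r$ have height at most two. For $2\le q\le r$, call the triangle
$(L_{q-1},L_q)$ the $q$th \emph{step} of the polygon $L_\bullet\in X$.

Fixing the types of all steps partitions $X$ into finitely many locally closed
$K$-stable strata. Write $\nu_q=\inv(e_0,L_q)$, and let $d_q$ be the defect of the
$q$th step. A stratum is built from $\cQ_{\mu_1}$ by successively pulling back the
locally trivial maps $\cT\to\cQ_{\nu_{q-1}}$, $(y,y')\mapsto y$. By Lemma
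\ref{dimension} their fibers have pure dimension
$\langle\rho,\nu_q-\nu_{q-1}+\mu_q\rangle-d_q$. So a non-empty stratum has pure
dimension $\langle\rho,|\mub|+\lambda\rangle-\sum_qd_q$.

Let $Z$ be a component of $X$. Call $L_\bullet\in Z$ \emph{general} if it has an
open neighborhood in $X$ which lies in $Z$ and in a single stratum. The general
points form a dense open $K$-stable subset of $Z$. At a general point:
\begin{itemize}
\item[(G1)] the defect of $Z$ is the total number of splittings of the steps;
\item[(G2)] no curve in $X$ through the point is transverse at any step.
\end{itemize}

Fix a general point and a step $p$. After a translation by $K$, assume that this
step is in normal form. Given a splitting, take $g(s)$ as in Proposition
\ref{bending} and set
\begin{equation}\label{bent}
L_\bullet(s)=\bigl(L_1,\dots,L_{p-1},\,g(s)L_p,\dots,g(s)L_r\bigr).
\end{equation}
This is a curve in $\cQ_{\mub}$, transverse at step $p$. It lies in $X$ whenever
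$\inv(g(s)^{-1}e_0,L_r)=\lambda$.

\begin{lemma}\label{allobstructed}
For arbitrary $\lambda$, every splitting of every step of a general point is
obstructed.
\end{lemma}

\begin{proof}
If $\alpha=\gamma-\delta$ is not a root, then $g(s)\in K$. If $\alpha$ is a root
with $\alpha(\kappa)\ne0$, order the splitting so that $\alpha(\kappa)>0$. Then
$\xi_\alpha(s)\in K$, and again $g(s)\in K$. In both cases \eqref{bent} contradicts
(G2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $Z$ has positive defect, and choose a general point with $L_r=e_\lambda$.
Some step $p$ has positive defect. Put it in normal form by an element of $I$.
Then $L_r\in K^1e_\lambda$.

The step has a splitting, which is obstructed by Lemma \ref{allobstructed}. So
there are two root lengths, and $\alpha=\gamma-\delta$ is a long root with
$\xi_\alpha(s)=u_\alpha(st^{-1})$. Since $\lambda$ is long-regular, we can order the
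splitting so that $\alpha(\lambda)\le-1$. Then $\xi_\alpha(s)$ fixes $e_\lambda$. As
$g(s)^{-1}e_0=\xi_\alpha(-c_2s^2)e_0$, Lemma \ref{lines}(2) shows that
\eqref{bent} lies in $X$ for $s$ near $0$. This contradicts (G2).
\end{proof}

Applying the theorem to each stratum of the twisted product gives a statement
about the whole fiber, which extends \cite[Proposition 4.1(1)]{H06}.

\begin{cor}
Let $G$ be of classical type, $\lambda$ long-regular, and $\mub$ arbitrary. A
component of $m_{\mub}^{-1}(e_\lambda)$ whose generic point lies in
$\cQ_{\mu'_\bullet}$ has dimension $\langle\rho,|\mu'_\bullet|-\lambda\rangle$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thmB}, parts (1) and (3)]
In types $B_n$ and $C_n$ all fundamental coweights have height at most two, and
$\mu^*=\mu$. So (1) follows from Theorem \ref{thmA} and Lemma \ref{polygons}(2).

For (3), let $\sigma$ be the sum of the fundamental coweights. By (1), the variety
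$\cF^{\lambda+\sigma}_{\mub,\sigma}$ has pure dimension
$\langle\rho,|\mub|-\lambda\rangle$. The coordinate $L_r$ maps it to
$\{L:\inv(L,e_{\lambda+\sigma})=\sigma\}$, which is smooth of dimension
$\langle2\rho,\sigma\rangle$. The fiber over $e_\lambda$ is $\cF^\lambda_{\mub}$. So
every component of the latter has defect at most $\langle2\rho,\sigma\rangle$.
\end{proof}

\section{Defects for symplectic groups}

In this section $G$ has type $C_n$. We prove parts (1) and (2) of Theorem
\ref{thmC} by making the errors of two bendings cancel.

Let $(V,\omega)$ be the standard symplectic space, with a basis of vectors $v_w$ of
weights $w=\pm\epsilon_1,\dots,\pm\epsilon_n$. For $0\neq b\in V$ put
$$
n_b(s)=1+st^{-1}\omega(b,\cdot)\,b\in G(F).
$$
Lemma \ref{lines} applies to $n_b$. To a point $h\kappa$ of the building, with
$h\in K$ and $\kappa\in\cA$, attach the isotropic subspace
$$
J(h\kappa)=\bar h\cdot{\rm span}\{v_w:w(\kappa)<0\}
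$$
of dimension $n-z(\kappa)$. It depends only on the point. If the coordinates of
$\kappa$ lie in $\frac12\mathbb Z$ and $b\in J(\kappa)$, then
\begin{equation}\label{fixes}
n_b(s)\in P_\kappa ,
\end{equation}
because $n_b(s)$ is a product of elements of groups $U_{w+w',-1}$ with
$(w+w')(\kappa)\le-1$.

We shall use two facts of linear algebra. Let $J,J'$ be isotropic of dimensions
$n-z$ and $n-z'$. Then
\begin{align}
\dim(J'\cap J^\perp)&\ge\dim(J'\cap J)+z-z',\label{la1}\\
\dim(J'^\perp\cap J^\perp)&=\dim(J'\cap J)+z+z'.\label{la2}
\end{align}
The first follows from
$\dim(J'\cap J^\perp)=\dim J'-\dim J+\dim(J'^\perp\cap J)$, and the second from
$J'^\perp\cap J^\perp=(J'+J)^\perp$.

\subsection{The steps of a general polygon}

Cut $\mu_2,\dots,\mu_r$ into fundamental coweights, renumber the sides, and let
$L_\bullet$ be a general point of a component of defect $d>0$, as in
\S\ref{mainproof}. Let $x_q$ be the midpoint of step $q$, and put $J_q=J(x_q)$ and
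$z_q=n-\dim J_q$.

A minuscule step has $S=\emptyset$. Any other step has $\mu=(1^j,0^{n-j})$, and we
call it \emph{integral}. In its normal form, call $w=\pm\epsilon_i$ \emph{moving}
if $w(\eta)\ne0$. An element of $S$ is a sum $w+w'$ of moving weights. Its
splittings have the form $\{w+w'',\,w'-w''\}$ with $w''$ not moving. Such a
splitting is obstructed exactly when $w=w'$ and $w''(\kappa)=0$.

Suppose that the non-moving coordinates of $\kappa$ are integers, so that the
moving ones lie in $\frac12+\mathbb Z$. By Lemma \ref{allobstructed} this is the
case if $d_q>0$. Then each long root in $S$ and each zero coordinate of $\kappa$
give a splitting, and there are no others. Thus
\begin{equation}\label{stepdefect}
d_q=z_q\cdot\#\{\text{long roots in }S\}.
\end{equation}

\begin{lemma}\label{onelong}
If $d_p>0$, then the set $S$ of step $p$ contains exactly one long root. Hence
$d_p=z_p\le n-1$.
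\end{lemma}

\begin{proof}
Suppose $2w$ and $2w'$ are distinct elements of $S$, and choose $w''$ with
$w''(\kappa)=0$. Consider the splittings $\gamma=w+w''$, $\delta=w-w''$ and
$\gamma'=w'+w''$, $\delta'=w'-w''$. Both have $\alpha=2w''$. Multiply their
identities \eqref{commutator}. Since $\xi_\gamma$ commutes with $\xi_{-\delta'}$,
and $\xi_\alpha$ commutes with all the factors on the right, we get
$$
u\,\xi_{-\delta}(s)\xi_{-\delta'}(s')\,u^{-1}=\xi_{-\delta}(s)\xi_{-\delta'}(s')\,g,
$$
where $g=\xi_\gamma(c_1s)\,\xi_{\gamma'}(c_1's')\,\xi_\alpha(c_2s^2+c_2's'^2)$.
Restrict to a line on which $c_2s^2+c_2's'^2=0$. There $g\in K$, and the family
$(y,gy')$ is transverse by the proof of Proposition \ref{bending}. So \eqref{bent}
contradicts (G2).
\end{proof}

Define a \emph{move along $b$ at step $q$} to be a family $g(s)\in G(F)$ with
$g(0)=1$ such that, for $s$ near $0$,
$$
\inv(L_{q-1},g(s)L_q)=\mu_q\quad\text{and}\quad g(s)^{\pm1}e_0=n_b(f_\pm(s))e_0,
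$$
where $f_+$ and $f_-$ vanish to order exactly two at $0$.

\begin{lemma}\label{moves}
\begin{enumerate}
\item If step $q$ is integral and $0\ne b\in J_q$, there is a move along $b$ at
step $q$ whose derivative at $0$ vanishes.
\item If $d_q>0$ and $b\in J_q^\perp\setminus J_q$, there is a move along $b$ at
step $q$ for which $(L_{q-1},g(s)L_q)$ is transverse.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lines}(1), both statements are invariant under $K$. So we may assume
that the step is in normal form.

For (1), take $g(s)=n_b(s^2)$. It fixes the midpoint by \eqref{fixes}. Hence
$\inv(y,g(s)y')\preceq\mu_q$, with equality at $s=0$ and therefore near $0$.

For (2), let $H\subset G(k)$ be generated by the groups $U_{\theta,0}$ where either
$\theta(\kappa)<0$, or $\theta$ involves only zero coordinates of $\kappa$. Those
of the first kind lie in the pro-unipotent radical of $P_\kappa$. Those of the
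second kind commute with $u$ and fix $\kappa-\frac12\eta$ and
$\kappa+\frac12\eta'$, since the zero coordinates are not moving. So $H$ fixes
$e_0$, $y$ and $y'$. It acts transitively on $J_q^\perp\setminus J_q$: the groups of
the second kind generate ${\rm Sp}(J_q^\perp/J_q)$, and those of the first kind
generate a group acting transitively on each non-trivial coset of $J_q$ in
$J_q^\perp$. We may thus assume $b=v_{w''}$ with $w''(\kappa)=0$. Then Proposition
\ref{bending}, with $\alpha=2w''$, provides the move.
\end{proof}

\begin{lemma}\label{cancel}
Suppose $d_p>0$ and $b\in J_p^\perp\setminus J_p$. Then $b\notin J(L_r)$. If
$q\ne p$ is an integral step, then $b\notin J_q$. If moreover $d_q>0$, then
$b\notin J_q^\perp$.
\end{lemma}

\begin{proof}
Let $g(s)$ be a transverse move along $b$ at step $p$. If $b\in J(L_r)$, then
\eqref{fixes} and Lemma \ref{lines}(2) give $\inv(g(s)^{-1}e_0,L_r)=\lambda$ near
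$0$. So \eqref{bent} contradicts (G2).

If one of the other assertions fails, Lemma \ref{moves} gives a move along $b$ at
step $q$ as well. Write $\{p,q\}=\{i<j\}$ and denote the two moves by $g_i$ and
$g_j$. The equation $g_j(s')e_0=g_i(s)^{-1}e_0$ has the form $f(s')=\tilde f(s)$,
with both sides vanishing to order two. As ${\rm char}\,k\ne2$, it has a smooth
branch through the origin on which $s$ and $s'$ are both local parameters. On this
branch $g_ig_j\in K$, so
$$
\bigl(L_1,\dots,L_{i-1},\ g_iL_i,\dots,g_iL_{j-1},\
g_ig_jL_j,\dots,g_ig_jL_r\bigr)
$$
is a curve in $X$. If $g_i$ comes from Lemma \ref{moves}(2), this curve is
transverse at step $i$. Otherwise $g_i$ has zero derivative and $j=p$, and the
curve is transverse at step $j$. Both contradict (G2).
\end{proof}

\subsection{Proof of Theorem \ref{thmC}, parts (1) and (2)}

Suppose that two steps $p\ne q$ have positive defect. By \eqref{la2} there is a
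vector $b\in J_p^\perp\cap J_q^\perp$ outside $J_p\cap J_q$. Exchanging $p$ and $q$
if necessary, we have $b\notin J_p$, contrary to Lemma \ref{cancel}. So exactly one
step $p$ has positive defect, and $d=z_p\le n-1$ by Lemma \ref{onelong}.

By Lemma \ref{cancel} we have $J(L_r)\cap J_p^\perp\subset J_p$, so \eqref{la1}
gives $d\le z(\lambda)$. This has now been proved for all tuples. Applying Lemma
\ref{polygons}(2) to the original, uncut tuple gives $d\le z(\mu_i)$ for every $i$.
This proves (1).

In particular each $\mu_i$ has a zero coordinate. So all steps are integral, and
all the $\nu_q=\inv(e_0,L_q)$ have integer coordinates. Formula
\eqref{stepdefect} therefore applies to every step. Lemma \ref{cancel} and
\eqref{la1} give $z_q\ge d>0$ for all $q$. It follows that the sets $S$ of all the
steps together contain exactly one long root.

The sum of the coordinates of an integer vector is $W$-invariant modulo $2$. In
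normal form, $\nu_{q-1}$ and $\nu_q$ are conjugate to two vectors with difference
$\eta+\sum_{\beta\in S}\beta^\vee$. The coordinate sum of $\beta^\vee$ is odd exactly
when $\beta$ is long. Summing over the steps, and using $\nu_1=\mu_1$, gives (2).
\qed

\section{Relating structure constants, and sharpness}

Recall from \cite[Theorem 2.2]{H06} that ${\rm Rep}(\mub,\lambda)$ holds if and only
if $\cF^\lambda_{\mub}$ has a component of defect $0$. The Hecke structure constant
is the number of $\mathbb F_q$-points of $\cF^\lambda_{\mub}$
\cite[Lemma 2.3]{H06}. It is a polynomial in $q-1$ with non-negative coefficients
\cite{Sch}, so its vanishing does not depend on $q$. Thus
${\rm Hecke}(\mub,\lambda)$ holds if and only if $\cF^\lambda_{\mub}$ is non-empty
over $\overline{\mathbb F}_3$, say. Corollary \ref{corD} therefore follows from
Theorems \ref{thmB} and \ref{thmC}.

It remains to prove Theorem \ref{thmB}(2) and the last assertion of Theorem
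\ref{thmC}. We also write $\epsilon_i$ for the standard basis of $\cA$.

\subsection{Type $C_n$}

If $z(\lambda)=0$, the tuple $\mub=(\lambda)$ gives defect $0$. Suppose that
$1\le z(\lambda)\le n-1$, put $m=n-z(\lambda)$, and take
$\mub=(\lambda,\epsilon_1)$. The data
$$
\eta=-\epsilon_m,\qquad\kappa=\lambda-\tfrac12\epsilon_m,\qquad S=\{2\epsilon_m\}
$$
in Lemma \ref{normal} give a point of $X^\lambda_{\mub}$. For any point of
$X^\lambda_{\mub}$, the parity count above shows that the second step has
$S=\{2w\}$ for some $w$. Then $y=\kappa+\frac12w$ with $w(\kappa)>0$, so each of the
$z(\lambda)$ zero coordinates of $y$ gives a splitting. Every component therefore
has defect at least $z(\lambda)$, and by Theorem \ref{thmC}(1) exactly
$z(\lambda)$.

For $\lambda=0$ take $\mub=(\epsilon_1,\epsilon_1,\epsilon_1)$. Then
$\cF^0_{\mub}=X^{\epsilon_1}_{\epsilon_1,\epsilon_1}$, and the defect is $n-1$ by
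the case just treated.

\subsection{Type $B_n$}

Put $\varpi=(1^n)$. Here $\widehat G={\rm Sp}_{2n}$, and $V_\varpi$ is the primitive
part of the $n$th exterior power of the standard representation. If $\lambda$ is not
long-regular, one of the following two cases occurs.

First suppose $\lambda_i=\lambda_{i+1}>0$ for some $i$, and take $i$ as large as
possible. Put $\mu_2=\varpi$ and $\mu_1=\lambda+\varpi-\epsilon_i-\epsilon_{i+1}$,
which is dominant. The data
$$
\eta=-\varpi,\qquad\kappa=\mu_1-\tfrac12\varpi,\qquad
S=\{\epsilon_i+\epsilon_{i+1}\}
$$
show that $X^\lambda_{\mub}\ne\emptyset$. Let $\alpha_j$ be the simple roots and
$E_j$ the Chevalley generators of $\widehat G$. By \cite{PRV}, the multiplicity of
$V_\lambda$ in $V_{\mu_1}\otimes V_\varpi$ is the dimension of the space of vectors
of weight $\tau=\lambda-\mu_1$ in $V_\varpi$ which are killed by
$E_j^{\alpha_j(\mu_1)+1}$ for all $j$. The weight space of $\tau$ is a line. We have
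$\alpha_i(\tau)=0$ and $\tau+\alpha_i^\vee\in W\varpi$, so $E_i$ does not kill this
line. Since $\alpha_i(\mu_1)=0$, the multiplicity is zero.

Now suppose $\lambda_{n-1}=\lambda_n=0$. Put $\mu_2=\mu_3=\varpi$ and
$\mu_1=\lambda+2\varpi-\epsilon_{n-1}-\epsilon_n$. The first case gives a step from
$\mu_1$ to $\lambda+\varpi$, and a segment in $\cA$ gives a step from
$\lambda+\varpi$ to $\lambda$. So $X^\lambda_{\mub}\ne\emptyset$. By self-duality,
the multiplicity in question is that of $V_{\mu_1}$ in
$V_\lambda\otimes V_\varpi\otimes V_\varpi$. As $\lambda+2\varpi-\mu_1$ lies in the
root lattice of the standard Levi subgroup with derived group ${\rm Sp}_4$, it can
be computed in that subgroup. It is then the multiplicity of the five-dimensional
representation in its own tensor square, which is zero.

This completes the proofs of Theorems \ref{thmB} and \ref{thmC}. \qed

\begin{Remark}
The constant in Theorem \ref{thmB}(3) must grow with $n$ in type $B_n$ too. Let $n$
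be even and $\mu_1=\mu_2=\lambda=\varpi$. In a normal form of the second step, every
coordinate occurs in some root $w+w'$ of $S$. The numbers $w(\kappa)$ and
$w'(\kappa)$ lie in $\{\frac12,-\frac32\}$ and have non-negative sum, so both equal
$\frac12$. Such triangles exist, and each has $n/2$ splittings. So the defect is
$n/2$.
\end{Remark}

\begin{Question}\label{question}
Is the defect in type $B_n$ always at most $n/2$? Does Theorem \ref{thmA} hold in
type $F_4$ with no hypothesis on the $\mu_i$?
\end{Question}

\end{document}
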